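\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,mathrsfs}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\allowdisplaybreaks
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{condition}{Condition}[section]
\newcommand{\ue}{\mathrm{e}}
\newcommand{\md}[1]{\ (\mathrm{mod}\ #1)}
\newcommand{\sL}{\mathscr{L}}
\newcommand{\sR}{\mathscr{R}}
\newcommand{\sT}{\mathscr{T}}
\newcommand{\sM}{\mathscr{M}}
\newcommand{\sD}{\mathscr{D}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\fQ}{\mathfrak{Q}}
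\newcommand{\fS}{\mathfrak{S}}
\newcommand{\HH}{\mathsf{H}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\lle}{\preccurlyeq}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\mat}[4]{\left(\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\right)}

\begin{document}

\title{Primes in simultaneous arithmetic progressions to larger moduli}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{11N13, 11N36, 11L05, 11L07, 11N75}
\keywords{primes in arithmetic progressions, dispersion method, Poincar\'e series, van der Corput method, well-factorable weights}

\begin{abstract}
We prove a mean value theorem for primes $p\le x$ with $p\equiv a\md d$ and $p\equiv b_q\md q$. Here $d$ carries a well-factorable weight, while $q\le x^\theta$ carries an arbitrary weight and an arbitrary reduced class $b_q$. The product $qd$ may reach $x^{4/7-\varepsilon}$ if $\theta\le1/77$, it may reach $x^{13/25-\varepsilon}$ if $\theta\le17/50$, and it may exceed $x^{1/2}$ by a power of $x$ for every $\theta<2/5$. This improves a theorem of Zheng throughout its range $\theta\le7/36$, and more than doubles that range.
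\end{abstract}

\maketitle

\section{Introduction}

\subsection{Primes in arithmetic progressions}
Let $\pi(x;d,a)$ be the number of primes $p\le x$ with $p\equiv a\md d$. By the Bombieri--Vinogradov theorem, the estimate
\begin{equation}\label{eq:bv}
\sum_{\substack{d\le D\\(d,a)=1}}\lambda_d\Big(\pi(x;d,a)-\frac{\pi(x)}{\varphi(d)}\Big)\ll\frac{x}{\log^Ax}
\end{equation}
holds for $D\le x^{1/2-\varepsilon}$ whenever $(\lambda_d)$ is \emph{divisor-bounded}, that is, $\lambda_d\ll\tau(d)^{O(1)}$. Larger $D$ can be reached if $a$ is fixed and the weights factor.

\begin{definition}
A sequence $\lambda$ is well-factorable of level $D$ if, whenever $D=D_1D_2$ with $D_1,D_2\ge1$, it is the Dirichlet convolution of two $1$-bounded sequences supported on $[1,D_1]$ and $[1,D_2]$.
\end{definition}

After work of Fouvry and Iwaniec \cite{FI83} and Fouvry \cite{Fo84}, Bombieri, Friedlander and Iwaniec \cite{BFI86} proved \eqref{eq:bv} for such weights with $D=x^{4/7-\varepsilon}$. Under a stronger factorability hypothesis, Pascadi \cite{Pa25} has reached $x^{5/8-\varepsilon}$.

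Zheng \cite{Zh25} imposed a second congruence $p\equiv b\md q$, where $b$ is a single integer with $|b|\le x$, and $q$ has size $x^\theta$ and an arbitrary weight. For $\theta\le7/36$, \cite[Theorem 1.1]{Zh25} gives an exponent for $qd$ which is $7/13$ at $\theta=0$ and $1/2$ at $\theta=7/36$. Yang \cite{Ya26} has since treated smooth numbers in the same setting. Our main theorem is the following.

\begin{theorem}\label{thm:main}
Let $\varepsilon>0$, $0\le\theta<2/5$ and $0<|a|\le\log^Bx$. For each $q$ let $b_q$ be any reduced class modulo $q$. Let $(\gamma_q)$ be divisor-bounded, and let $(\lambda_d)$ be well-factorable of level $x^{\cL(\theta)-\varepsilon}$, where
\[
\cL(\theta)=\begin{cases}
4/7-\theta,&\theta\in[0,1/77],\\
7/12-23\theta/12,&\theta\in[1/77,1/41],\\
4/7-10\theta/7,&\theta\in[1/41,3/25],\\
13/25-\theta,&\theta\in[3/25,17/50],\\
19/30-4\theta/3,&\theta\in[17/50,2/5).
\end{cases}
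\]
Then for every $A>0$,
\[
\sum_{q\le x^\theta}\sum_{(d,a)=1}\mu^2(qd)\gamma_q\lambda_d\Bigg(\sum_{\substack{p\le x\\p\equiv a\md d\\p\equiv b_q\md q}}1-\frac{\pi(x)}{\varphi(qd)}\Bigg)\ll\frac{x}{\log^Ax}.
\]
The implied constant depends only on $\varepsilon,\theta,A,B$ and the divisor bound for $\gamma$.
\end{theorem}

Thus for $\theta\le1/77$ the second congruence costs nothing: $qd$ reaches the level of \cite{BFI86}. Since $\gamma_q$ and $b_q$ are arbitrary, we may take the absolute value of the sum over $d$, and its maximum over $b_q$, for each $q$ separately. The total exponent $\theta+\cL(\theta)$ exceeds that of \cite{Zh25} for every $\theta\le7/36$. Some truncated values are as follows.
\[
\begin{array}{c|cccccc}
\theta&0&1/78&1/40&7/72&7/36&1/3\\\hline
\text{Zheng}&0.5384&0.5128&0.5250&0.5121&0.5000&\text{--}\\
\text{Theorem \ref{thm:main}}&0.5714&0.5714&0.5607&0.5297&0.5200&0.5200
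\end{array}
\]

Results which are uniform in the residue class also bear on this problem. Following Zhang \cite{Zh14}, the Polymath project \cite[Theorem 2.8]{Po14} treated densely divisible moduli. Those of its estimates which need only the weakest form of dense divisibility lead to the total exponent $1/2+1/54<13/25$. Maynard \cite[Theorem 1.2]{Ma25c} allows an arbitrary factor of size up to nearly $x^{2/5}$, with two further factors of prescribed sizes and a total exponent below $0.501$. Grimmelt and Merikoski \cite{GM24} announced joint work with Lichtman on sums of the above shape; we do not know of a published exponent.

Theorem \ref{thm:main} rests on an estimate for convolutions. For finitely supported $g$ put
\[
\Delta(g;c,b)=\sum_{n\equiv b\md c}g(n)-\frac1{\varphi(c)}\sum_{(n,c)=1}g(n),\qquad
\fS(g)=\sum_{q\le x^\theta}\sum_{(d,a)=1}\mu^2(qd)\gamma_q\lambda_d\Delta(g;qd,\fa),
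\]
where $\fa$ always denotes the class which is $b_q$ modulo $q$ and $a$ modulo $d$.

\begin{theorem}\label{thm:conv}
Let $\theta\ge0$, $0\le\delta\le1/14$, $0\le\sigma\le1/4$ and $\sigma+\theta\le1/2-\varepsilon$. Let $a,b_q,\gamma$ be as above, and let $\lambda$ be well-factorable of level $x^{1/2+\delta-\theta-\varepsilon}$. Let $\alpha,\beta$ be divisor-bounded and supported on $m\asymp x^{1/2+\sigma}$ and $n\asymp x^{1/2-\sigma}$, with $\beta$ satisfying the Siegel--Walfisz condition. Then $\fS(\alpha*\beta)\ll x\log^{-A}x$, uniformly in $\sigma$, in each of the following cases:
\begin{enumerate}
\item $\sigma\ge\delta+2\theta$, \ $5\delta+3\sigma+2\theta\le1$, \ $8\delta+2\sigma+4\theta\le1$;
\item $8\delta+6\sigma+3\theta\le1$;
\item $\sigma\ge\delta$, \ $7\delta+5\sigma+3\theta\le1$;
\item $\sigma\ge\theta$, \ $8\delta+6\sigma\le1$;
\item $\sigma\ge\delta+\theta$, \ $7\delta+5\sigma+\theta\le1$;
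\item $24\delta+10\sigma\le1$;
\item $\sigma\ge\delta$, \ $20\delta+6\sigma\le1$, \ $36\delta+2\sigma\le1$.
\end{enumerate}
\end{theorem}

As in \cite{BFI86,Zh25}, we use the dispersion method. In \cite{Zh25} the modulus $q$ is always duplicated by Cauchy's inequality. We also allow it to stay outside, as in \cite{Zh14,Po14,Ma25c}. The resulting exponential sum is estimated in three ways. The first is that of \cite[Theorem 1]{BFI86}, with a cheaper separation of variables than in \cite{Zh25}. The third combines the $q$-van der Corput argument of \cite{Po14} with de-amplification as in \cite{Ma25c}.

The second method is the main new ingredient. We do not separate the second congruence at all. Instead we write the sum as a Poincar\'e series on a congruence subgroup, evaluated at many points, and bound the values together. This way of using Poincar\'e series is due to Duke, Friedlander and Iwaniec \cite{DFI95} and Grimmelt and Merikoski \cite{GM24}. Exceptional eigenvalues cause no loss. To show this we use the concentration of the Fourier transform of dispersion coefficients, as Pascadi \cite{Pa26} did, and we absorb an average over the level by a divisor bound, as in \cite{GM25}. See also \cite{Pa26b} for a related large sieve inequality.

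\subsection{An application to twin primes}
Put $\mathscr C_0=2\prod_{p>2}(1-(p-1)^{-2})$ and $\varphi_2(q)=\prod_{p\mid q,\,p>2}(p-2)$.

\begin{corollary}\label{cor:twin}
Let $0\le\theta<2/5$ and $\varepsilon,A>0$. For all but $O(x^\theta\log^{-A}x)$ square-free $q\le x^\theta$, and every $b$ with $(b(b+2),q)=1$,
\[
\#\{p\le x:\ p\equiv b\md q,\ p+2\text{ prime}\}\le\Big(\frac2{\cL(\theta)}+\varepsilon\Big)\frac{\mathscr C_0\,x}{\varphi_2(q)\log^2x}.
\]
\end{corollary}

\section{Notation and preliminaries}

\subsection{Notation and conventions}
Put $\ue(y)=\exp(2\pi iy)$ and $\sL=\log x$. For real $y$, $\|y\|$ is the distance to the nearest integer. By $n\sim N$ we mean $N/2<n\le N$. A bar over an integer denotes its inverse to the relevant modulus. We fix $\eta>0$ sufficiently small in terms of $\varepsilon$, and write
\[
X\lle Y\quad\text{for}\quad X\ll x^{O(\eta)}Y,\qquad\qquad X\prec Y\quad\text{for}\quad X\ll x^{-\varepsilon}Y,
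\]
where the constant in $O(\eta)$ is absolute. A sequence $\beta$ supported on $n\asymp N$ satisfies the \emph{Siegel--Walfisz condition} if $\Delta(\beta\one_{(\cdot,k)=1};c,b)\ll_A\tau(ck)^{O(1)}N\log^{-A}N$ for all $A,k,c$ and $(b,c)=1$.

\subsection{Combinatorial decompositions of primes}
The next two lemmas are taken from \cite[Section 3]{Po14}. The first is Heath-Brown's identity followed by a fine partition of unity, which we choose as in \cite[Section 6]{Ma25c}.

\begin{lemma}\label{lm:HB}
Let $A>0$. The function $\Lambda\one_{(x,2x]}$ is a linear combination, with coefficients $O(\sL)$, of $\sL^{O_A(1)}$ convolutions $\alpha_1*\dots*\alpha_J$ with $J\le20$, plus a function $O(\tau^{O(1)}\sL)$ supported within $O(x\sL^{-A})$ of $x$ or $2x$. Here $\alpha_i$ is bounded and supported on $n\asymp x^{t_i}$, where $t_i\ge0$ and $\sum t_i=1$. If $t_i\ge1/5$, then $\alpha_i$ is smooth: $\alpha_i(n)=\psi_i(n/N_i)$ with $\psi_i$ supported in $[1,2]$ and $\psi_i^{(l)}\ll((l+1)\sL)^{O_A(l)}$. Every subconvolution of length $\gg x^{1/5}$ satisfies the Siegel--Walfisz condition.
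\end{lemma}

\begin{lemma}\label{lm:comb}
Let $1/10<\sigma_1<1/2$, and let $t_i\ge0$ have sum $1$. Then some $t_i\ge1/2+\sigma_1$, or some subsum lies in $(1/2-\sigma_1,1/2]$, or after relabelling
\[
2\sigma_1\le t_1\le t_2\le t_3,\qquad t_1+t_2\ge1/2+\sigma_1.
\]
The last alternative does not occur if $\sigma_1>1/6$.
\end{lemma}

\subsection{Known mean value estimates}
In the two lemmas below, the divisor weights are inserted by Cauchy's inequality and the trivial bound.

\begin{lemma}[{\cite[Theorem 0]{BFI86}}]\label{lm:BV}
Let $\alpha,\beta$ be divisor-bounded and supported on $m\asymp M$, $n\asymp N$, where $MN\asymp x$ and $M,N\gg x^{1/4}$. If $\beta$ satisfies the Siegel--Walfisz condition, then for all $k\ge1$,
\[
\sum_{c\le x^{1/2-\eta}}\tau(c)^{O(1)}\max_{(b,c)=1}|\Delta((\alpha*\beta)\one_{(\cdot,k)=1};c,b)|\ll\tau(k)^{O(1)}x\sL^{-A}.
\]
\end{lemma}

\begin{lemma}[{\cite[Proposition 5.4]{Ma25c}}]\label{lm:III}
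Let $g=\alpha_1*\alpha_2*\alpha_3*\beta$ have total length $\asymp x$. Suppose that the $\alpha_i$ are smooth as in Lemma \ref{lm:HB}, and that $\beta$ is divisor-bounded and supported on $n\asymp N$. If $NU^4V^3\prec x^2$ and $NU^{3/2}V^2\prec x$, then
\[
\sum_{u\le U}\sum_{v\le V}\tau(uv)^{O(1)}\max_{(b,uv)=1}|\Delta(g;uv,b)|\ll x\sL^{-A}.
\]
\end{lemma}

\subsection{Congruences}
Colour each prime red or blue, independently and with equal probabilities. Then
\begin{equation}\label{eq:colour}
\one_{(m,n)=1}=2^{\omega(m)+\omega(n)}\,\mathbf P(\text{all $p\mid m$ are red and all $p\mid n$ are blue}).
\end{equation}
So a condition $(m,n)=1$ may be replaced by a restriction of $m$ and $n$ to two mutually coprime sets, at the cost of divisor-bounded weights. This is a variant of \cite[Lemma 6]{Fo84}.

Let $q_0,q_1,q_2,r_1,r_2$ be pairwise coprime, and let $\fb_i$ be a unit modulo $q_i$. Put $\fq=q_0q_1q_2$. Let $s\neq0$ be coprime to $\fq$, and let $n_2=n_1-kq_0s$. The system
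\begin{equation}\label{eq:system}
\fm n_1\equiv\fb_0\md{q_0},\qquad \fm n_i\equiv\fb_i\md{q_i},\qquad\fm n_i\equiv1\md{r_is}\qquad(i=1,2)
\end{equation}
is soluble exactly when $(n_1,q_0q_1r_1s)=(n_2,q_2r_2)=1$. Its solution is then unique modulo $c=\fq r_1r_2s$. This does not require $(s,r_1r_2)=1$.

\begin{lemma}\label{lm:recip}
If $q_1=q_2=1$ and $(n_1,n_2)=1$, then
\[
\frac{\fm-1/n_1}{c}\equiv k\frac{\overline{r_1n_2}}{r_2n_1}+(\fb_0-1)\frac{\overline{r_1r_2sn_1}}{q_0}\md1.
\]
\end{lemma}
\begin{proof}
If $\fb_0=1$, write $\fm n_i=1+q_0r_ist_i$. Then $r_1n_2t_1-r_2n_1t_2=k$, and the left side equals $t_1/(r_2n_1)$. A general $\fb_0$ changes $\fm$ only modulo $q_0$, by $(\fb_0-1)\overline{n_1}$.
\end{proof}

\subsection{Exponential sums}

\begin{lemma}[{\cite[Theorem 12]{DI82}, corrected in \cite{BFI19}}]\label{lm:DI}
Let $\Phi$ be smooth with compact support in $(0,\infty)^2$, and let $C,D,U,W\ge1$. Then
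\begin{multline*}
\Bigg|\sum_{u\le U}\sum_{0<|w|\le W}\cB(u,w)\sum_{(c,ud)=1}\Phi\Big(\frac cC,\frac dD\Big)\ue\Big(w\frac{\overline{ud}}c\Big)\Bigg|^2\\
\ll(CDUW)^\eta\big\{C(U+W)(C+DU)+C^2D\sqrt{(U+W)U}+D^2UW\big\}\sum_{u,w}|\cB(u,w)|^2.
\end{multline*}
\end{lemma}

\begin{lemma}\label{lm:vdC}
Let $\Sigma$ be the sum of $\ue(\ell\overline n/c)$ over the $n$ coprime to $c$ in an interval of length $O(N)$, where $N\ge1$. Then $\Sigma\ll c^\eta(c^{1/2}+N(\ell,c)/c)$. If $c=c_1c_2$ with $(c_1,c_2)=1$ and $c_2$ square-free, then also
\[
\Sigma\ll c^\eta\big(N^{1/2}c_1^{1/2}+N^{1/2}c_2^{1/4}+N(\ell,c_2)^{1/4}c_2^{-1/4}\big).
\]
\end{lemma}
\begin{proof}
The first bound follows from completion and Weil's bound. The second is trivial if $c_1>N$. Otherwise, shifting $n$ by multiples of $c_1$ and applying Cauchy's inequality gives
\[
|\Sigma|^2\ll c_1N+c_1\sum_{0<j\le N/c_1}\Big|\sum_{n\in I_j}\ue\Big(\ell\overline{c_1}\,\frac{\overline{n+jc_1}-\overline n}{c_2}\Big)\Big|
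\]
for intervals $I_j$ of length $O(N)$. By Weil's bound for rational functions, the complete sum twisted by $\ue(hn/c_2)$ is $O(c_2^{1/2+\eta}(\ell j,h,c_2)^{1/2})$. So the inner sum is $\ll c_2^{3\eta/2}(c_2^{1/2}+N(\ell j,c_2)^{1/2}c_2^{-1/2})$, and we sum over $j$.
\end{proof}

\subsection{Poincar\'e series}
Let $\Gamma=\Gamma_0(\cN)$, and fix a smooth $\psi$ with compact support in $(0,\infty)$. For a trigonometric polynomial $B(y)=\sum_{|\ell|\le J}\widehat B(\ell)\ue(\ell y)$ put
\[
P_Y(z)=\sum_{\gamma\in\Gamma_\infty\backslash\Gamma}\psi(Y\Im\gamma z)B(\Re\gamma z).
\]
We unfold one factor in $\|P_Y\|_2^2$. A matrix $\gamma=\mat{v}{*}{c}{d}$ with $c>0$ contributes only where $\Im z\asymp1/Y$ and $|cz+d|\asymp1$. There $c\ll Y$, $\Re z=-d/c+O(1/c)$ and $\Re\gamma z=v/c+O(1/c)$. Hence
\begin{equation}\label{eq:norm}
\frac{\|P_Y\|_2^2}Y\ll\|B\|_2^2+\sum_{\substack{c\ll Y\\\cN\mid c}}\frac1c\sum_{\substack{v\md c\\(v,c)=1}}B^*\Big(\frac vc\Big)B^*\Big(-\frac{\overline v}c\Big),
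\end{equation}
where $B^*(y)$ is the maximum of $|B|$ within distance $O(1/c)$ of $y$.

Let $u(z,z')=|z-z'|^2/(4\Im z\Im z')$. For finitely many points $z_i$ of the upper half-plane define
\[
\cK(X)=\sum_{i,j}\sum_{\substack{\gamma\in\Gamma\\u(\gamma z_i,z_j)\le X^2}}\big(1+u(\gamma z_i,z_j)\big)^{-1/2}.
\]
The next lemma is a variant of \cite[Theorem 2.1]{GM25}.

\begin{lemma}\label{lm:spec}
Suppose that $\widehat B(0)=0$, $1\le J\le Y$ and $X,Y_1\ge1$. Then
\[
\Big|\sum_iP_Y(z_i)\Big|^2\ll(YY_1)^{O(\eta)}\,Y\Big(1+\frac Y{XY_1}\Big)^{1/2}\cK(X)\cA,\qquad
\cA=\Big(1+\frac J\cN\Big)\|B\|_2^2+\frac{\|P_{Y_1}\|_2^2}{Y_1}.
\]
\end{lemma}
\begin{proof}
The function $P_Y$ is smooth, compactly supported modulo $\Gamma$, and orthogonal to the constants. So our sum equals $\int\langle P_Y,f\rangle m(f)\,df$, where $m(f)=\sum_if(z_i)$ and $df$ is the spectral measure on Maass cusp forms and Eisenstein series. Let $f$ have eigenvalue $1/4+t^2$ and non-constant Fourier terms $\rho_f(\ell)(\Im z)^{1/2}K_{it}(2\pi|\ell|\Im z)\ue(\ell\Re z)$. Put $\kappa=|\Im t|$. By Selberg's theorem, $\kappa\le1/4$. The large sieve inequality \cite[Theorem 2]{DI82} gives, for $T\ge1$,
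\begin{equation}\label{eq:LS}
\int_{|t|\le T}\Big|\sum_{0<|\ell|\le J}a_\ell\rho_f(\ell)\Big|^2\frac{df}{\cosh\pi t}\ll J^\eta\Big(T^2+\frac J\cN\Big)\sum_\ell|a_\ell|^2.
\end{equation}

Let $\widetilde\psi$ be the Mellin transform of $\psi$. Unfolding and Mellin inversion give
\[
\langle P_Y,f\rangle=\frac1{8\pi i}\int_{(1)}\Gamma\Big(\frac{w+it}2\Big)\Gamma\Big(\frac{w-it}2\Big)\widetilde\psi\big(-w-\tfrac12\big)Y^{1/2+w}\sum_\ell\frac{\widehat B(\ell)\overline{\rho_f(\ell)}}{(\pi|\ell|)^w}\,dw.
\]
Move the contour to $\Re w=\eta$ if $\kappa\ge2\eta$, and to $\Re w=3\eta$ otherwise. We obtain $\langle P_Y,f\rangle=C_fY^{1/2+\kappa}+E_f(Y)$. The coefficient $C_f$ comes from the pole at $w=\kappa$; it is independent of $Y$, and it vanishes if $\kappa<2\eta$. On the new contour the product of gamma functions is $O((\cosh\pi t)^{-1/2})$. So \eqref{eq:LS} gives, for every $Y'\ge1$,
\begin{equation}\label{eq:E}
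\int_{|t|\le T}|E_f(Y')|^2df\ll(JY')^{6\eta}Y'T^2\cA.
\end{equation}
Since $J\le Y$, the square of the Laplacian sends $P_Y$ to a sum of three series of the same kind, with coefficients $O(|\widehat B(\ell)|)$. For $Y'=Y$, the range $|t|\sim T$ of \eqref{eq:E} therefore gains a factor $T^{-8}$. Taking $Y'=Y_1$ and using Bessel's inequality, we also get
\begin{equation}\label{eq:C}
\sum_f|C_f|^2Y_1^{2\kappa}\ll(JY_1)^{6\eta}\cA.
\end{equation}

Next let $h_U$ be the Selberg transform of $\one_{u\le U}$. The discs $u(\cdot,z)\le U$ and $u(\cdot,z')\le U$ meet in area $O(U(1+u(z,z'))^{-1/2})$, and they are disjoint if $u(z,z')>4U(1+U)$. Bessel's inequality for $\sum_{i,\gamma}\one_{u(\cdot,\gamma z_i)\le U}$ thus gives
\[
\int|h_U(t)m(f)|^2df\ll U\cK(X)\qquad(U\le X/10).
\]
If $U$ is a small multiple of $T^{-2}$, then $h_U(t)\gg U$ for $|t|\le T$. If $U=X/10$, then $h_U(i\kappa)\gg X^{1/2+\kappa}$. Hence
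\[
\int_{|t|\le T}|m(f)|^2df\ll T^2\cK(X),\qquad\sum_{\kappa>0}X^{2\kappa}|m(f)|^2\ll\cK(X).
\]
We pair these bounds with \eqref{eq:E} and \eqref{eq:C} by Cauchy's inequality. The lemma follows, since $(Y/XY_1)^{2\kappa}\le(1+Y/XY_1)^{1/2}$.
\end{proof}

\section{Dispersion method for the bilinear form}\label{sec:disp}

\begin{condition}\label{cond}
Let $\alpha,\beta,M,N$ be as in Lemma \ref{lm:BV}, with $N\ll M$ and with $\beta$ satisfying the Siegel--Walfisz condition. Let $Q_0,Q_*,R,S\ge1$, where one of $Q_0,Q_*$ equals $1$, and suppose that
\[
R\le x^{1/3},\qquad Q_0S\prec N,\qquad Q_0Q_*^2S\ll M.
\]
Let $w(q,r,s)\ll\tau(qrs)^{O(1)}$, and put $\HH=Q_0Q_*^2R^2S/M$.
\end{condition}

We call $w$ \emph{split} if it is a product of divisor-bounded functions of $q$, $r$ and $s$. Under Condition \ref{cond} we give three criteria for the bound
\begin{equation}\label{eq:II}
\sum_{q\le Q_0Q_*}\ \sum_{\substack{r\le R,\ s\le S\\(rs,a)=1}}\mu^2(qrs)w(q,r,s)\Delta(\alpha*\beta;qrs,\fa)\ll x\sL^{-A}.
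\end{equation}

\begin{theorem}\label{thm:1}
The bound \eqref{eq:II} holds if $Q_*=1$, $w$ is split, and
\[
Q_0^2RN+Q_0R^{5/2}+Q_0R^2N^{1/2}\prec M.
\]
\end{theorem}

\begin{theorem}\label{thm:2}
The bound \eqref{eq:II} holds if $w$ is split and, for $\iota=1$ or for $\iota=2$,
\[
\HH\prec R^\iota,\qquad\HH^2Q_0^2Q_*^4R^{2+\iota}\prec NS.
\]
\end{theorem}

\begin{theorem}\label{thm:3}
Let $Q_*=1$. The bound \eqref{eq:II} holds if $\HH\prec R^2$ and $\HH^4Q_0R^4S\prec N^2$. It also holds if, on the support of $w$, we can always write $rs=ee'$ with $e\le E$ and $e'\le E'$, where
\[
\HH E\prec R,\qquad\HH^4R^2\prec N,\qquad\HH^8Q_0E'\prec N^2,\qquad\HH^8E\prec Q_0RS.
\]
\end{theorem}

This section reduces all three theorems to the estimation of one exponential sum. Write $q=q_0q_*$ with $q_0\le Q_0$ and $q_*\le Q_*$, and put $\rho=q_*r$. The hypotheses persist when $Q_0$ or $S$ decreases, so we may assume that $q_0\sim Q_0$ and $s\sim S$. Put $Z=x^\eta$ and $K=N/(Q_0S)\gg x^\varepsilon$.

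\subsection{Removal of the main term}
Let $\fc_f(n)=\sum_{e\mid(f,n)}e\mu(f/e)$ be the Ramanujan sum. We detect the congruence modulo $\rho$ by
\[
\one_{mn\equiv\fa\md\rho}=\frac{\one_{(mn,\rho)=1}}\rho\sum_{f\mid\rho}\fc_f(mn-\fa).
\]
The terms with $f\le Z$ give sums of $(\alpha*\beta)\one_{(\cdot,\rho/e)=1}$ over reduced classes modulo $q_0se\le x^{1/2-\eta}$, with weight $e/\rho$. Apply Lemma \ref{lm:BV} for each value of $\rho/e$. We may then replace these sums by their expected values, with total error $O(x\sL^{-A})$. Now
\[
\sum_{e\mid f}\frac{e\mu(f/e)}{\varphi(e)}=\frac1{\varphi(f)},\qquad\frac1\rho\sum_{f\mid\rho}\frac1{\varphi(f)}=\frac1{\varphi(\rho)}.
\]
So the terms with $f\le Z$ cancel the main term in \eqref{eq:II}, up to $O(x^{1+o(1)}/Z)$.

For the other terms we seek a power saving. By \eqref{eq:colour} we may restrict $q,r,s$ to three mutually coprime sets of square-free numbers, and $m,n$ to sets coprime to all three. The coprimality conditions then hold automatically. Put
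\[
F(u)=\sum_{q_*,r}\frac{w(q,r,s)}\rho\sum_{f\mid\rho,\ f>Z}\fc_f(u-\fa).
\]
If $w$ is split, we leave its factors at $q_0$ and $s$ out of $F$, so that $F$ is independent of $q_0$ and $s$. Let $\psi\ge0$ be smooth with compact support in $(0,\infty)$, and let $\psi(m/M)\ge1$ on the support of $\alpha$. By Cauchy's inequality, the square of the remaining sum is $\ll x^{o(1)}Q_0SM\sD$, where
\[
\sD=\sum_{q_0,s}\sum_{n_1,n_2}\beta_{n_1}\overline{\beta_{n_2}}\sum_{mn_1\equiv mn_2\equiv\fa\md{q_0s}}\psi\Big(\frac mM\Big)F(mn_1)\overline{F(mn_2)}.
\]
Here $m$ is unrestricted, and the other variables stay in their sets. It suffices to show that
\begin{equation}\label{eq:goal}
\sD\ll x^{1+o(1)}K/Z.
\end{equation}

Opening the Ramanujan sums, we have for $i=1,2$
\[
F(u)=\sum_{q_*}\sum_{q_i\mid q_*}\frac{q_i}{q_*}\one_{u\equiv b_{q_*}\md{q_i}}\sum_{r_i\le R}\xi(r_i)\one_{u\equiv a\md{r_i}},
\]
where $\xi\ll x^{o(1)}$ may depend on $q_*$ and $q_i$. For each $q_i$, the weights $q_i/q_*$ have sum $O(\sL)$. In each resulting term of $\sD$, the sum over $m$ is empty or runs over one class modulo $q_0s[q_1,q_2][r_1,r_2]$. We apply Poisson summation to it.

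\subsection{The zero frequency and large common factors}
The mean over $m$ of $\fc_f(mn_1-\fa_1)\fc_{f'}(mn_2-\fa_2)$ is $\one_{f=f'}\fc_f(\fa_1n_2-\fa_2n_1)$. Summed in absolute value over $n_2\equiv n_1\md{q_0s}$, this is $O(\tau(f)(K+f))$. So the zero frequencies of all terms together contribute
\[
\ll x^{1+o(1)}\sum_{Z<f\le x}\frac{K+f}{f^2}\ll\frac{x^{1+o(1)}K}Z.
\]

Call a non-empty term \emph{bad} if one of $(n_1,n_2)$, $(q_1,q_2)$, $(r_1,r_2)$ exceeds $Z$, and let $e$ be that common factor. Given $n_1$, $e$, the moduli and their classes, $n_2$ lies in one class modulo $q_0se$. So it has $O(K/Z)$ values. Since $\sum_{l_1,l_2\le x}[l_1,l_2]^{-1}\ll\sL^3$, the zero frequencies of the bad terms satisfy the bound in \eqref{eq:goal}.

We now bound the bad terms themselves. As $r_i\mid mn_i-a\ne0$, the sums over $r_i$ cost $x^{o(1)}$. If $(q_1,q_2)>Z$, we choose $n_1,n_2$ in $O(NK/Z)$ ways and then $m$ in $O(M/(Q_0S[q_1,q_2]))$ ways, using $Q_0Q_*^2S\ll M$. This is acceptable. In the other two cases, some $e>Z$ coprime to $q_0s$ divides both $n_1-n_2$ and $n_1(mn_1-a)$. This condition is symmetric in $n_1$ and $n_2$. Put
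\[
G(u)=\sum_{q_*}\sum_{q_1\mid q_*}\frac{q_1}{q_*}\one_{u\equiv b_{q_*}\md{q_1}}.
\]
Using $2G(mn_1)G(mn_2)\le G(mn_1)^2+G(mn_2)^2$, we bound the contribution by
\[
\frac{x^{o(1)}K}Z\sum_{q_0,s}\ \sum_{\substack{u\asymp x\\u\equiv\fa\md{q_0s}}}G(u)^2\ll\frac{x^{1+o(1)}K}Z.
\]
It remains to estimate $\sD^*$, the contribution of the non-zero frequencies of the terms which are not bad.

\subsection{Reduction to an exponential sum}\label{sec:red}
From now on we can afford factors $x^{O(\eta)}$. Fix $n_0=(n_1,n_2)$, $q'=(q_1,q_2)$ and $r'=(r_1,r_2)$, and divide them out of $n_i,q_i,r_i$. Write $m$ for $mn_0$. This changes $M,N,K$ by factors at most $Z$, and we keep the same letters. Put $g=n_0q'r'$. Since now $(n_1,n_2)=1$, we can write $g=g_1g_2$ with $(g_1,g_2)=(g_1,n_1)=(g_2,n_2)=1$. Fix $g_1,g_2$, and write $r_i$ for $g_ir_i$.

The variable $m$ now lies in a class $\varrho$ modulo $c=q_0q_1q_2r_1r_2s$, whose six factors are pairwise coprime. Also $n_2=n_1-kq_0s$ with $0<|k|\ll K$. Let $b_i$ be the class prescribed modulo $q_i$. Define $\fb_i$ by $a\fb_i\equiv b_i\md{q_i/(a,q_i)}$ and $\fb_i\equiv1\md{(a,q_i)}$, and let $\fm$ solve \eqref{eq:system}. With $j=g\cdot(a,\fq)\lle1$, we have $(j,c/j)=1$ and $\varrho\equiv a\fm\md{c/j}$. Therefore
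\[
\frac\varrho c\equiv\frac{a\fm}c+\zeta\md1,\qquad\zeta=\frac{(\varrho-a\fm)\overline{c/j}}j.
\]
Fix the numbers $(a,q_i)$, and the residues modulo $j^2$ of $n_i,q_i,r_i,s$ and of the classes $b_q$ involved. There are $\lle1$ choices. Each choice fixes $\zeta$, and decides whether the congruences modulo $g$ are compatible.

Restrict to $q_i\sim Q_i\le Q_*$ and $r_i\sim R_i\lle R$ for $i=1,2$. Put $\fQ=Q_0Q_1Q_2$ and $C=\fQ R_1R_2S$. The frequency $h$ has weight
\[
\frac Mc\widehat\psi\Big(\frac{hM}c\Big)=\int_{v\asymp M/C}\psi\Big(\frac{vc}M\Big)\ue(-hv)\,dv,
\]
which is negligible for $|h|>x^\eta C/M$. We make a smooth dyadic partition in $h$, and separate the factors of $c$ by Mellin inversion of $\psi$. We remove the condition $(r_1,r_2)=1$ by \eqref{eq:colour}. For each $q_1,q_2$ we keep the two values of $q_*$ which contribute most. Apart from a negligible error, this gives $\sD^*\lle(M/C)\sR$ for some sum
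\begin{equation}\label{eq:R}
\sR=\sum_{q_0,q_1,q_2}\sum_{0<|k|\ll K}\sum_{s\sim S}\sum_{n_1\asymp N}\Big|\sum_{r_1\sim R_1}\sum_{r_2\sim R_2}\xi_1(r_1)\xi_2(r_2)\Theta\Big(\frac\fm c\Big)\Big|.
\end{equation}
The outer sum runs over the tuples which actually occur. We have $\xi_i\lle1$, and the supports of $\xi_1,\xi_2$ are coprime to each other and to $\fq s$. The units $\fb_i$ depend only on $q_0,q_1,q_2$. The $\xi_i$ depend only on $q_1,q_2$ if $w$ is split, and also on $q_0,s$ in general. Finally
\[
\Theta(y)=\sum_h\phi(h)\ue(h(ay+\zeta)),
\]
where $\phi$ is smooth, is supported on $|h|\asymp H$, and satisfies $\phi^{(l)}\ll(x^\eta/H)^l$, with
\begin{equation}\label{eq:H}
1\le H\lle\fQ R_1R_2S/M.
\end{equation}
Put $a'=aj$. By Poisson summation,
\begin{equation}\label{eq:conc}
\Theta(y)\ll H\one_{\|a'y\|\le\Upsilon}+x^{-100}\qquad\text{for some }\Upsilon\lle1/H.
\end{equation}

Put $\sT=CKN$, so that trivially $\sR\lle H\sT$. As $\eta$ is small, \eqref{eq:goal} will follow from
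\begin{equation}\label{eq:target}
\sR\lle x^{-\varepsilon/10}\sT.
\end{equation}
In proving this we may replace $\fm$ by $\fm+O(1/N)$. Indeed, that changes $\sR$ by $\lle H^2\sT/(CN)\lle x^{-1/3}\sT$, because $H\lle R^2\le x^{2/3}$.

\section{Estimation of $\sR$: the first method}\label{sec:first}

We prove Theorem \ref{thm:1}. Here $q_1=q_2=1$ and $\sT=N^2R_1R_2$. By \eqref{eq:H},
\begin{equation}\label{eq:KH}
KH\lle R_1R_2N/M,
\end{equation}
so the hypothesis gives $KH\le R_1$. Take $r_2$ outside the absolute value in \eqref{eq:R}, and put $l=r_2n_1$. By Lemma \ref{lm:recip} we may replace the inner sum by
\[
\sum_{(r,l)=1}\sum_h\xi_1(r)\phi(h)\ue(h\zeta)\,\ue\Big(ahk\frac{\overline{rn_2}}l\Big)\ue\Big(\frac{yh\overline r}{q_0}\Big),
\]
where the integer $y$ depends only on the outer variables.

There are $O(N^2R_2)$ outer tuples, and $\lle1$ of them give the same $(q_0,k,l,n_2)$. Apply Cauchy's inequality. Then enlarge the sum to all $y\md{q_0}$, and to all coprime $l,n_2$ with a smooth weight $\Phi(l/R_2N,n_2/N)$. Expanding the square gives
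\[
\sR^2\lle x^{-2/3}\sT^2+N^2R_2\Bigg|\sum_{u,v}\cB(u,v)\sum_{(l,un_2)=1}\Phi\Big(\frac l{R_2N},\frac{n_2}N\Big)\ue\Big(v\frac{\overline{un_2}}l\Big)\Bigg|,
\]
where
\[
\cB(u,v)\lle Q_0\,\#\{(q_0,k,r,r',h,h'):\ rr'=u,\ \ ak(hr'-h'r)=v,\ \ q_0\mid hr'-h'r\}.
\]
For $v=0$ we have $\sum_u|\cB(u,0)|\lle Q_0^2KHR_1$. For $v\neq0$, the pair $(u,v)$ determines $q_0,k,r,r'$ up to $\lle1$ choices. Hence
\[
\sum_u\sum_{v\ne0}|\cB(u,v)|^2\lle Q_0^2K\,\#\{(h_1-h_2)r'=(h_1'-h_2')r\}\lle Q_0^2KH^2R_1^2.
\]
Both $u$ and $|v|$ are $\lle R_1^2$. So the expression in braces in Lemma \ref{lm:DI} is $\lle R_1^4R_2N^2+R_1^2R_2^2N^3$. We obtain
\[
\frac{\sR^2}{\sT^2}\lle x^{-2/3}+\frac{Q_0^2KH}{R_1}+Q_0K^{1/2}H\Big(\frac{R_1}{R_2^{1/2}N}+\frac1{N^{1/2}}\Big).
\]
By \eqref{eq:KH} and $K\ge1$, the last two terms are $\lle(Q_0^2RN+Q_0R^{5/2}+Q_0R^2N^{1/2})/M$. This proves \eqref{eq:target}.\qed

\section{Estimation of $\sR$: the second method}\label{sec:second}

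We prove Theorem \ref{thm:2}. If $\iota=1$, put $t=r_1$ and $T=R_1$, and take $r_2$ outside the absolute value in \eqref{eq:R}. If $\iota=2$, put $t=r_1r_2$ and $T=R_1R_2$. Define
\[
X=\fQ TR_1R_2,\qquad \mathcal G=\frac{NS}{H^2\fQ X}.
\]
By \eqref{eq:H} and the hypotheses, both $H/T$ and $1/\mathcal G$ are $\lle x^{-\varepsilon}$. In particular $H\le T$ and $\mathcal G\ge1$.

\subsection{Cauchy's inequality}\label{sec:cauchy}
Put $y_0=N/S\ge1$ and $z_0=iy_0$. For $\gamma=\mat{m}{*}{s}{n_1}\in\mathrm{SL}_2(\mathbf Z)$ with $s\ne0$,
\[
\Re\gamma z_0=\frac1s\Big(m-\frac{n_1}{n_1^2+y_0^2s^2}\Big),\qquad NS\Im\gamma z_0=\Big(\frac{n_1^2}{N^2}+\frac{s^2}{S^2}\Big)^{-1}.
\]
In \eqref{eq:R} we replace $\fm$ by $\fm-n_1/(n_1^2+y_0^2s^2)$, as we may, and apply Cauchy's inequality. We then extend the sum over $(n_1,s)$ to all integer pairs with $(s,\fq)=1$, using the weight $\psi(NS\Im\gamma z_0)$. Here $\psi\ge0$ is a fixed smooth function with compact support in $(0,\infty)$, chosen so that the weight is at least $1$ on the original range. Terms for which \eqref{eq:system} is insoluble are omitted. The weight vanishes at $(n_1,s)=(\pm1,0)$.

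Expanding the square gives a sum over \emph{pairs} $(r_1,r_2)$, $(r_1',r_2')$, with $r_2'=r_2$ if $\iota=1$. Put
\[
L_i=[r_i,r_i'],\qquad L=L_1L_2,\qquad W=\fq L,\qquad t_0=(t,t').
\]
Then $L_1,L_2,\fq$ are pairwise coprime, $L=r_1r_2t'/t_0=r_1'r_2't/t_0$, and $W\asymp X/t_0$. The two systems \eqref{eq:system} are both soluble exactly when the system with $L_i$ in place of $r_i$ is soluble. Its solution $m\md{sW}$ solves them both. So, with $y=\Re(\gamma z_0)/W$, the summand is
\[
\Theta(t'y/t_0)\overline{\Theta(ty/t_0)}=B_0+B(y),\qquad\widehat B(0)=0.
\]
The frequencies here are $\ell=a(ht'-h't)/t_0$. Counting solutions of this equation gives
\begin{equation}\label{eq:B}
B_0\ll Ht_0/T,\qquad\widehat B(\ell)\ll t_0,\qquad\sum_\ell|\widehat B(\ell)|\ll H^2,\qquad|\ell|\lle L.
\end{equation}

Let $\E$ denote the sum over $q_0,q_1,q_2,k$ and the pairs, divided by $KX$. We have shown that
\begin{equation}\label{eq:RM}
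\frac{\sR^2}{\sT^2}\lle x^{-2/3}+\frac HT+\frac{\E|\sM|}{NS},\qquad\sM=\sum_{n_1,s}\psi(NS\Im\gamma z_0)B\Big(\frac{\Re\gamma z_0}W\Big).
\end{equation}

\subsection{Passage to Poincar\'e series}
For $\gamma=\mat m{v_1}s{n_1}$ write $\gamma\mathsf n=\mat m{v_2}s{n_2}$, where $\mathsf n=\mat1{-kq_0}01$. Then $mn_i-1=sv_i$. Let $\Omega$ be the set of $\gamma\in\mathrm{SL}_2(\mathbf Z)$ such that
\[
(s,\fq)=1,\qquad mn_1\equiv\fb_0\md{q_0},\qquad mn_i\equiv\fb_i\md{q_i},\qquad L_i\mid v_i\qquad(i=1,2).
\]
The sum $\sM$ runs over $\Omega$ modulo left multiplication by $\mat1{W\mathbf Z}01$.

Let $\Gamma'$ be the group of matrices in $\mathrm{SL}_2(\mathbf Z)$ whose upper right entry is divisible by $W$ and whose lower left entry is divisible by $\fq$. Acting on the left, such a matrix multiplies the top row by a unit modulo $W$, and the bottom row by the inverse unit modulo $\fq$. So $\Gamma'\Omega=\Omega$. The map $z\mapsto z/W$ conjugates $\Gamma'$ to $\Gamma_0(\cN)$ with $\cN=\fq^2L$. Hence
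\[
\sM=2\sum_{\gamma\in\Gamma'\backslash\Omega}P_Y(\gamma z_0/W),\qquad Y=NSW.
\]
Apply Lemma \ref{lm:spec} with $Y_1=H^2\cN$. Since $Y/(XY_1)\asymp\mathcal G$, we get
\begin{equation}\label{eq:M}
|\sM|^2\lle NSX\,\mathcal G^{1/2}\,\cK(X)\,\cA/t_0.
\end{equation}

\subsection{Two counting lemmas}

\begin{lemma}\label{lm:K}
We have $\E\,\cK(X)\lle\fQ$.
\end{lemma}
\begin{proof}
For $\mathsf g\in\mathrm{SL}_2(\mathbf Z)$ let $\nu(\mathsf g)=\#\{\gamma\in\Gamma'\backslash\Omega:\gamma\mathsf g\in\Omega\}$. Then
\[
\cK(X)=\sum_{u(\mathsf gz_0,z_0)\le X^2}\nu(\mathsf g)\big(1+u(\mathsf gz_0,z_0)\big)^{-1/2}.
\]
Write $\mathsf g_1=\mathsf g$ and $\mathsf g_2=\mathsf n^{-1}\mathsf g\mathsf n$, with $\mathsf g_i=\mat{\mathsf a_i}{\mathsf b_i}{\mathsf c}{\mathsf d_i}$. Passing from $\gamma$ to $\gamma\mathsf g$ replaces $v_i$ by $m\mathsf b_i+v_i\mathsf d_i$. So $\nu(\mathsf g)=0$ unless $L_1\mid\mathsf b_1$ and $L_2\mid\mathsf b_2$.

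Let $p\mid\fq$. Take $i=2$ if $p\mid q_2$ and $i=1$ otherwise, and let $\fb$ be the class prescribed for $mn_i$ modulo $p$. Up to a diagonal factor on the left,
\[
\begin{pmatrix}m&v_i\\s&n_i\end{pmatrix}\equiv\begin{pmatrix}\fb/w_p&\fb-1\\1&w_p\end{pmatrix}\md p,\qquad w_p=n_i/s\in\mathbf F_p^\times.
\]
The numbers $w_p$ determine the coset $\Gamma'\gamma$. Indeed, if $\gamma,\gamma'\in\Omega$ have the same $w_p$, then $\gamma'\gamma^{-1}$ is diagonal modulo $\fq$, and its upper right entry $v_i'm-m'v_i$ is divisible by $L_i$ for $i=1,2$. In particular $\nu(\mathsf g)\le\fq$. The condition $\gamma\mathsf g\in\Omega$ requires
\[
\big(\fb\mathsf a_i+(\fb-1)\mathsf cw_p\big)(\mathsf b_i+\mathsf d_iw_p)\equiv\fb w_p\md p.
\]
This has at most two solutions $w_p$ unless $p\mid\mathsf a_i\mathsf b_i$. Therefore
\begin{equation}\label{eq:nu}
\nu(\mathsf g)\le\tau(\fq)\,(q_0q_1,\mathsf a_1\mathsf b_1)\,(q_2,\mathsf a_2\mathsf b_2)\,\one_{L_1\mid\mathsf b_1}\one_{L_2\mid\mathsf b_2}.
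\end{equation}

Let $1\le U\le X$. If $u(\mathsf gz_0,z_0)\le U^2$, then $\mathsf a_1$, $\mathsf d_1$, $\mathsf b_1/y_0$ and $\mathsf cy_0$ are $O(U)$. By the divisor bound there are $\lle U^2+Uy_0$ such matrices. For given $k$ and $q_0$, only $O(U)$ of them have $\mathsf a_1\mathsf b_1\mathsf a_2\mathsf b_2=0$. Indeed, up to signs $\mathsf g_i$ is determined by $\mathsf c$ if $\mathsf b_i=0$, and by its trace if $\mathsf a_i=0$. For these matrices we use $\nu\le\fq$.

For the others, we sum \eqref{eq:nu} over the pairs by the divisor bound. We then sum over $q_1,q_2$, and finally over $q_0,k$. For each $\mathsf g$ this gives an average $\lle(TR_1R_2)^{-1}=\fQ/X$. Summing over dyadic $U$, we find that
\[
\E\,\cK(X)\lle\fQ+(X+y_0)\fQ/X.
\]
Finally $y_0=N/S\lle\fQ R_1R_2\le X$, by \eqref{eq:H} and $N\ll M$.
\end{proof}

\begin{lemma}\label{lm:A}
We have $\E(\cA/t_0)\lle H^2$.
\end{lemma}
\begin{proof}
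Apply \eqref{eq:norm} separately to $B_0+B$ and to the constant $B_0$. The moduli that occur are $\cN l=[t,t']c_l$ with $l\ll H^2$, where $c_l=l\fq^2r_2$ if $\iota=1$ and $c_l=l\fq^2$ if $\iota=2$. By \eqref{eq:conc} and \eqref{eq:B},
\[
\frac\cA{t_0}\lle H^2+\frac{H^4t_0}{T^2}+\frac{H^4}{T^2}\sum_{l\ll H^2}\frac{V_l(t,t')}{c_l}.
\]
Here $V_l(t,t')$ counts the units $v$ modulo $[t,t']c_l$ for which
\begin{equation}\label{eq:near}
\Big\|\frac{a'v}{tc_l}\Big\|\le\Upsilon',\qquad\Big\|\frac{a'\overline v}{tc_l}\Big\|\le\Upsilon',
\end{equation}
and likewise with $t'$ in place of $t$. We may take $\Upsilon'=\Upsilon+O(|a'|/T)\lle1/H$, where the second term accounts for the maximum in $B^*$. Since $H\le T$, the term $H^4t_0/T^2$ has average $\lle H^2$.

Fix $c_l$. For a unit $v_0$ modulo $c_l$, let $V(v_0)$ count the choices of $t\asymp T$ and of a unit $v\md{tc_l}$ which lifts $v_0$ and satisfies \eqref{eq:near}. Since $[t,t']c_l=[tc_l,t'c_l]$, we have $\sum_{t,t'}V_l(t,t')\le\sum_{v_0}V(v_0)^2$.

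Each choice gives integers $w_1\equiv a'v$ and $w_2\equiv a'\overline v\md{tc_l}$ of size $\lle Tc_l/H$. They lie in fixed classes modulo $c_l$, so $(w_1,w_2)$ has $\lle(T/H)^2$ values. Moreover $t\mid w_1w_2-a'^2$, and $t,w_1$ determine $v$ up to $|a'|$ choices. If $w_1w_2\ne a'^2$, there are thus $\lle1$ choices of $t$ and $v$. The equation $w_1w_2=a'^2$ has $\lle1$ solutions. It affects $\lle1$ classes $v_0$, and contributes $\lle T$ to each. Consequently
\[
\sum_{t,t'}V_l(t,t')\lle c_l(T/H)^4+T^2.
\]
So the last term in the bound for $\cA/t_0$ has average
\[
\lle\frac{H^4}{T^4}\sum_{l\ll H^2}\Big(\frac{T^4}{H^4}+\frac{T^2}l\Big)\lle H^2.\qedhere
\]
\end{proof}

By \eqref{eq:M}, Cauchy's inequality and the two lemmas,
\[
(\E|\sM|)^2\lle NSX\mathcal G^{1/2}\fQ H^2=(NS)^2\mathcal G^{-1/2}.
\]
Now \eqref{eq:RM} gives \eqref{eq:target}, and Theorem \ref{thm:2} follows.\qed

\section{Estimation of $\sR$: the third method}

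We prove Theorem \ref{thm:3}. Here $q_1=q_2=1$. We apply Cauchy's inequality as in Section \ref{sec:cauchy}, but we do not perturb $\fm$, we keep $s$ in its set, and we extend only $n_1$, to an interval of length $O(N)$. Fix $q_0,k,s$ and a pair. By the Chinese remainder theorem, the common solution modulo $q_0sL$ is a fixed unit times the inverse of a fixed translate of $n_1$. So for each $h,h'$ the sum over $n_1$ is as in Lemma \ref{lm:vdC}. Its modulus is $q_0sL$, and its numerator is a unit times $\ell=a(ht'-h't)/t_0$.

For the first assertion take $t=r_1r_2$. For $\ell\neq0$ we use the first bound of Lemma \ref{lm:vdC}, and we average $(\ell,q_0s)$ over $q_0$ and $s$. This gives
\[
\frac{\sR^2}{\sT^2}\lle\frac H{R_1R_2}+H^2\Big(\frac{(Q_0S)^{1/2}R_1R_2}N+\frac1{Q_0S}\Big).
\]
By \eqref{eq:H} we have $1/(Q_0S)\lle R_1R_2/N$, so the last term may be dropped. The hypotheses and \eqref{eq:H} now give \eqref{eq:target}.

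For the second assertion take $t=r_1$. The number $sr_2/g_2$ divides a square-free $rs$ from the support of $w$. So for each $q_0,s,r_2$ we can fix a factorization $sr_2/g_2=ee'$ with $e\le E$ and $e'\le E'$. Then
\[
\frac\fm c\equiv\frac{y\overline{r_1}}e+\frac{\fm\overline e}{c/e}\md1,
\]
with $y$ independent of $r_1$. After Cauchy's inequality we sum over all $y\md e$, as in Section \ref{sec:first}, and we drop the condition $(n_2,e)=1$. This introduces the weight $e\one_{e\mid hr_1'-h'r_1}$. It also reduces the modulus to $c_1c_2$, where
\[
c_1=g_2L_1\lle R_1^2,\qquad c_2=q_0e',\qquad Q_0SR_2/E\lle c_2\le Q_0E'.
\]
These factors are coprime, and $c_2$ is square-free.

There are $\lle HR_1$ quadruples $(h,h',r_1,r_1')$ with $\ell=0$. For any $f\ge1$, the divisor bound shows that $\lle(HR_1)^2/f$ quadruples have $f\mid hr_1'-h'r_1\ne0$. So the sum of $e\one_{e\mid hr_1'-h'r_1}(\ell,c_2)$ over the quadruples with $\ell\ne0$ is $\lle(HR_1)^2$. The second bound of Lemma \ref{lm:vdC} now gives
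\[
\frac{\sR^2}{\sT^2}\lle\frac{HE}{R_1}+H^2\Big\{\frac{R_1}{N^{1/2}}+\Big(\frac{Q_0E'}{N^2}\Big)^{1/4}+\Big(\frac E{Q_0SR_2}\Big)^{1/4}\Big\}.
\]
After we insert \eqref{eq:H}, every term is non-decreasing in $R_1$ and $R_2$. The four hypotheses then give \eqref{eq:target}.\qed

\section{Proof of the mean value theorems}

\subsection{Proof of Theorem \ref{thm:conv}}
By Lemma \ref{lm:BV} we may assume that $\delta\ge\varepsilon/2$. Take $(Q_0,Q_*)=(1,x^\theta)$ in cases (4) and (5), and $(Q_0,Q_*)=(x^\theta,1)$ otherwise. Put
\[
R=x^{\sigma+\delta-\varepsilon/2}/Q_*,\qquad S=x^{1/2-\sigma-\varepsilon/2}/Q_0,\qquad\text{so that}\quad\HH\asymp x^{2\delta-3\varepsilon/2}.
\]
Then $R,S\ge1$, and $RS$ is the level of $\lambda$. Factor $\lambda=\lambda'*\lambda''$ accordingly, and take $w=\gamma_q\lambda'_r\lambda''_s$. Condition \ref{cond} holds with $\varepsilon/2$ in place of $\varepsilon$. With the same replacement, substitution verifies the hypotheses as follows.
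\begin{itemize}
\item Case (1) gives those of Theorem \ref{thm:1}.
\item Cases (2) and (4) give those of Theorem \ref{thm:2} with $\iota=2$.
\item Cases (3) and (5) give those of Theorem \ref{thm:2} with $\iota=1$.
\item Case (6) gives the first set in Theorem \ref{thm:3}.
\end{itemize}
In case (7) we multiply $w$ by $\one_{\lambda_{rs}\ne0}$, which does not change the sum. Take $E=x^{\sigma-\delta}$ and $E'=RS/E$; both are at least $1$. Since $\lambda$ is well-factorable, every integer in its support is a product $ee'$ with $e\le E$ and $e'\le E'$. The second set of hypotheses in Theorem \ref{thm:3} then follows from (7).\qed

\subsection{Proof of Theorem \ref{thm:main}}
Put $\delta=\theta+\cL(\theta)-1/2>0$. A well-factorable sequence is well-factorable of every larger level, so we may assume that $\varepsilon$ is small in terms of $\theta$. By partial summation, dyadic subdivision and the continuity of $\cL$, it suffices to bound $\fS(\Lambda\one_{(x,2x]})$. We apply Lemma \ref{lm:HB}. Its error term is acceptable by Shiu's bound for divisor functions in progressions \cite{Sh80}. So we must bound $\fS(\alpha_1*\dots*\alpha_J)$.

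In each range of $\theta$ we shall find $\sigma_0\in[1/10,1/6]$ such that the cases of Theorem \ref{thm:conv} cover all $\sigma\in[0,\sigma_0]$. In every upper constraint there, the coefficient of $\sigma$ is at most that of $\delta$. Replacing $(\delta,\varepsilon)$ by $(\delta-\varepsilon/2,\varepsilon/2)$, we therefore also cover $\sigma\le\sigma_1=\sigma_0+\varepsilon/2$. Apply Lemma \ref{lm:comb} with this $\sigma_1$.

If some $t_i\ge3/5$, we sum over that smooth variable first. Each discrepancy is then $O(x^{2/5+o(1)})$, which suffices as $qd\le x^{4/7}$. If a subsum lies in $(1/2-\sigma_1,1/2]$, Theorem \ref{thm:conv} applies. In the remaining case $\alpha_1,\alpha_2,\alpha_3$ are smooth, and $\nu=1-t_1-t_2-t_3$ satisfies
\begin{equation}\label{eq:three}
\nu\le\frac1{10},\qquad\frac14+\frac{\sigma_0}2\le t_3\le\frac12-\sigma_0-\nu.
\end{equation}
We claim that Lemma \ref{lm:III} settles this case if
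\begin{equation}\label{eq:IIIcond}
3\nu+7\delta\le1/2,\qquad\nu+3\delta+\theta\le1/2.
\end{equation}
Take $V=x^{\nu+4\delta-\varepsilon}$ and $U=x^{1/2-3\delta-\nu}$. By the second inequality, $V$ is at most the level of $\lambda$. So each modulus $qd$ is a product $uv$ with $u\le U$ and $v\le V$. We have $x^\nu U^4V^3=x^{2-3\varepsilon}$, and the first inequality gives $x^\nu U^{3/2}V^2\le x^{1-2\varepsilon}$. This proves the claim.

\smallskip
\noindent\textbf{The narrow range $\theta\le1/41$.} Here $\theta\le\delta$, $14\delta\le1$ and $12\delta+11\theta\le1$. Cases (2), (4), (3), (5), (1) cover, respectively,
\[
[0,\theta],\quad[\theta,\delta],\quad[\delta,\delta+\theta],\quad[\delta+\theta,\delta+2\theta],\quad[\delta+2\theta,1/6].
\]
We take $\sigma_0=1/6$, and the last alternative of Lemma \ref{lm:comb} does not occur.

\smallskip
\noindent\textbf{The intermediate range $1/41\le\theta\le3/25$.} Here $14\delta+6\theta=1$. Case (2) covers $[0,\delta]$, case (3) covers $[\delta,1/10]$, and case (4) covers $[\theta,\theta+\delta]$. Take $\sigma_0=\max(1/10,\theta+\delta)$ if $\theta<1/10$, and $\sigma_0=1/10$ otherwise.

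If $\nu\le\theta$, then \eqref{eq:IIIcond} holds. If $\nu>\theta$, then $\theta<1/10$ and $\sigma_0\ge\theta+\delta$. By \eqref{eq:three}, the number $\sigma=1/2-t_3$ then satisfies
\[
\delta+2\theta\le\sigma\le\frac14-\frac{\delta+\theta}2.
\]
Hence $8\delta+2\sigma+4\theta\le1/2+7\delta+3\theta=1$ and $5\delta+3\sigma+2\theta\le3/4+(7\delta+\theta)/2\le1$. So case (1) applies with $\beta=\alpha_3$.

\smallskip
\noindent\textbf{The wide range $3/25\le\theta<2/5$.} Here $\delta\le1/50$ and $3\delta+\theta\le2/5$. Case (6) covers $[0,\delta]$, and case (7) covers $[\delta,1/10]$. We take $\sigma_0=1/10$. Then \eqref{eq:IIIcond} holds because $\nu\le1/10$.\qed

\subsection{Proof of Corollary \ref{cor:twin}}
Let $D=x^{\cL(\theta)-\varepsilon'}$ with $\varepsilon'$ small. We sift the set $\{p+2:p\le x,\ p\equiv b\md q\}$ by the primes below $D^{1/2}$ which do not divide $2q$. By Iwaniec's linear sieve \cite{Iw80} and Mertens' theorem, the main term of the upper bound is
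\[
\big(2+O(\varepsilon')\big)\frac{\mathscr C_0\,\pi(x)}{\varphi_2(q)\log D}.
\]
The remainder is a sum of $O_{\varepsilon'}(1)$ sums over square-free $d$ coprime to $2q$. Their weights are well-factorable of level $D$ and independent of $q$ and $b$. By Theorem \ref{thm:main} with $a=-2$, the maximum over $b$ of the remainder exceeds $x^{1-\theta}\sL^{-3}$ for only $O(x^\theta\sL^{-A})$ values of $q$.\qed

\section{Comments and remarks}

Theorem \ref{thm:main} falls short of two natural statements.

The first is that the total exponent $4/7$ should be admissible for all $\theta$. We prove this only for $\theta\le1/77$. Beyond that point, cases (5) and (1) of Theorem \ref{thm:conv} no longer meet when $\delta=1/14$.

The second is that some total exponent above $1/2$ should be admissible for every $\theta<1/2$. We obtain nothing for $\theta\ge2/5$. A product of five variables of size $x^{1/5}$ forces $N\le x^{2/5}$ in Section \ref{sec:disp}. If $q$ is at least this large and stays outside Cauchy's inequality, the terms with $n_1=n_2$ contribute too much. If it is placed inside, the inequality $Q_*^2S\ll M$ in Condition \ref{cond} fails. The same five-fold products are an obstacle in \cite{Ma25c}.

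\end{document}
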